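\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\qcg}{\mathcal{QC}^{\dagger}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\calP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Touching Curves and Automorphisms of the Graph of Quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Booth--Nolte--Verberne that recovers the quasiconformal homeomorphisms of a closed surface of genus at least $2$ from its graph of essential quasicircles. The proof also shows that their condition of coarse order preservation holds for every automorphism of the graph, which answers a question of theirs.
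\end{abstract}
\maketitle

\stepcounter{section}

The fine curve graph of a surface $S$ records which essential simple closed curves are disjoint, without identifying isotopic curves. Bowden--Hensel--Webb \cite{BHW} used it to construct quasimorphisms on diffeomorphism groups. Building on work of Farb--Margalit, Long--Margalit--Pham--Verberne--Yao \cite{LMPVY} proved that its automorphisms all come from homeomorphisms when $S$ is closed and orientable of genus at least $2$. Le~Roux--Wolff \cite{LRW} proved analogous results for graphs in which curves crossing once are also adjacent, and Booth \cite{Booth} treated the graph of $C^k$ curves.

Booth--Nolte--Verberne \cite{BNV} recently studied the subgraph $\qcg(S)$ spanned by the quasicircles. They call an automorphism \textit{coarsely order preserving} if, for each $K$, it carries the $K$-quasicircles into the $K'$-quasicircles for some $K'$. The purpose of this paper is to give a simpler proof of their main theorem:

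\begin{theo}[Booth--Nolte--Verberne]\label{thm-main}
Let $S$ be a closed orientable surface of genus at least $2$, and let $\Phi\in\Aut\qcg(S)$. Then some homeomorphism $\varphi$ of $S$ induces $\Phi$, and $\varphi$ is quasiconformal exactly when $\Phi$ is coarsely order preserving.
\end{theo}

The analytic half of our proof has no use for the constants $K'$, and so it gives more:

\begin{theo}\label{thm-qc}
For $S$ as above, a homeomorphism of $S$ that maps every essential quasicircle to a quasicircle is quasiconformal.
\end{theo}

This answers the question posed in the introduction of \cite{BNV}. It follows that the full group $\Aut\qcg(S)$ is the group of quasiconformal homeomorphisms of $S$.

\vspace{0.3cm}

The construction of $\varphi$ in \cite{BNV} adapts those of \cite{LMPVY,Booth}. It recognizes hulls, torus pairs, bigon pairs and sharing pairs in the graph, proves that three arc graphs are connected, extends $\Phi$ to inessential curves, and recovers points from nested sequences of these. Quasiconformality is then deduced from Aseev's criterion \cite{Aseev} and a quantitative bilipschitz Sch\"onflies theorem.

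We use one configuration: two curves that touch at a point $x$ without crossing. If $d$ and $e$ both touch $c$ at $x$ from the left, then a curve in a thin closed collar on the right of $c$ can meet $d$ only at $x$, in which case it also meets $e$. From this we deduce that $\Phi(c)\cap\Phi(d)=\Phi(c)\cap\Phi(e)$. One surgery argument then shows that the images of all piecewise geodesic curves through $x$ have a common point, and this point is $\varphi(x)$. For Theorem \ref{thm-qc}, we observe that a homeomorphism that is not quasiconformal distorts some sequence of small triples of points without bound, and we thread a single quasicircle through infinitely many of the triples. Only textbook facts about surfaces and quasiconformal maps are quoted.

Several ingredients have precedents. Lemma \ref{lem-regions} is a form of the recognition of sides of multicurves in \cite[Lemma 2.3]{LMPVY}. The idea of representing a point by two curves that meet once, and changing one curve at a time, is due to Le~Roux--Wolff \cite{LRW}. They use crossing pairs, which they compare by classifying the $3$-cliques of their graph; to reach the disjointness graph they appeal to \cite[\S 2]{LMPVY}. Touching pairs let us skip both steps. Our surgery is of the kind familiar from arc graphs \cite{Hatcher,HPW}. Finally, quasiconformal maps have been characterized before by the preservation of a class of sets, such as linearly locally connected sets \cite{Walker} or John disks \cite{CCW}. Theorem \ref{thm-qc} is of the same type, and we claim no priority for its planar analogue.

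\subsection{Outline}
We collect background in \S\ref{s-basics}. In \S\ref{s-graph} we reduce Theorem \ref{thm-main} to Theorem \ref{thm-qc} and the existence of $\varphi$. The common point is found in \S\ref{s-points}. We show that it defines a homeomorphism in \S\ref{ss-homeo}, and prove Theorem \ref{thm-qc} in \S\ref{ss-qc}.

\section{Quasiconformal Maps, Quasicircles and Polygons}\label{s-basics}

As in \cite{BNV}, quasiconformal maps may reverse orientation. We use freely that $K$-quasiconformality is local and conformally invariant, that the constants multiply under composition, and that bilipschitz homeomorphisms are quasiconformal.

\subsection{Maps of plane domains}
For a homeomorphism $f$ between plane domains, put
\[
H_f(x)=\limsup_{r\to0}\frac{\max_{|y-x|=r}|f(y)-f(x)|}{\min_{|z-x|=r}|f(z)-f(x)|}\in[1,\infty].
\]
We need three classical facts: the metric definition of quasiconformality \cite[Theorem 34.1]{Vaisala}, removability of points \cite[Theorem 17.3]{Vaisala}, and local quasisymmetry \cite[Theorem 11.14]{Heinonen}.

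\begin{theorem}\label{thm-classical}
Let $f:\Omega\to\Omega'$ be a homeomorphism of domains in $\bbC$, and let $p\in\Omega$.
\begin{enumerate}
\item If $H_f$ is bounded on $\Omega$, then $f$ is quasiconformal.
\item If $f$ is quasiconformal on $\Omega\setminus\{p\}$, then it is quasiconformal on $\Omega$.
\item If $f$ is quasiconformal, there are a neighborhood $V$ of $p$ and a constant $C$ so that $|f(y)-f(x)|\le C|f(z)-f(x)|$ for all $x,y,z\in V$ with $|y-x|\le|z-x|$.
\end{enumerate}
\end{theorem}

\subsection{Curves on surfaces}
From now on $S$ is a closed orientable surface of genus at least $2$ with a fixed hyperbolic metric. We use the definition of \cite{BNV}.

\begin{definition}
An \textit{essential $K$-quasicircle} is a set $f(\gamma)$, where $\gamma\subset S$ is a simple closed geodesic and $f:S\to S$ is a $K$-quasiconformal homeomorphism. Below, the unqualified word \textit{curve} means an essential $K$-quasicircle for some $K$.
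\end{definition}

Quasiconformal homeomorphisms of $S$ permute the curves. Curves also have \textit{bounded turning}: given a point $q$ of a curve $c$ and a conformal coordinate near $q$, there are an open subarc $I\ni q$ of $c$ and a constant $C$ so that
\begin{equation}\label{eq-turning}
|y-x|\le C|z-x|\qquad\text{whenever $y$ lies between $x$ and $z$ on $I$.}
\end{equation}
To see this, write $c=f(\gamma)$ and apply Theorem \ref{thm-classical}(3) in the Poincar\'e disk coordinate centered at $f^{-1}(q)$, in which $\gamma$ is straight.

A \textit{polygon} is an essential simple closed curve made of finitely many geodesic edges. Given a point $x$ of a polygon $c$, subdivide $c$ into short edges with $x$ as a vertex, and move each of the other vertices slightly along its angle bisector to a chosen side of $c$. The result is a \textit{push-off of $c$ at $x$}. It is a polygon that meets $c$ only at $x$, and it can be taken to lie in any closed collar on the chosen side.

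The next two elementary lemmas supply the curves that we need.

\begin{lemma}\label{lem-polygon}
Every polygon is an essential quasicircle.
\end{lemma}

\begin{proof}
In a small coordinate disk about a vertex, the polygon consists of two radii. Choose an orientation-preserving circle diffeomorphism $\theta\mapsto\theta+\beta(\theta)$ that makes their directions opposite, and a smooth cutoff $\chi(r)\in[0,1]$ that is supported in the disk and equals $1$ near its center. The map $re^{i\theta}\mapsto re^{i(\theta+\chi(r)\beta(\theta))}$ is bilipschitz and removes the corner. So the polygon is the image of a smooth essential simple closed curve under a bilipschitz homeomorphism of $S$. The latter is the image of a simple closed geodesic under a diffeomorphism of $S$ \cite[\S 1.2]{FM}.
\end{proof}

A \textit{multicurve} is a nonempty finite union of disjoint curves. Its \textit{regions} are the components of its complement.

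\begin{lemma}\label{lem-supply}
Let $U$ be a region of a multicurve $m$.
\begin{enumerate}
\item Any two points of $U$ lie on a polygon contained in $U$.
\item If a curve $c\subset m$ meets $\partial U$, then each $y\in c$ lies on a curve contained in $U\cup\{y\}$.
\item Any two distinct points of $S$ lie in different regions of some curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=f(\gamma)$ be a curve of $m$ that meets $\partial U$; there is at least one. The image under $f$ of a thin annular neighborhood of $\gamma$ misses the rest of $m$, so one of its two open halves lies in $U$. Applying $f$ to a push-off of $\gamma$ at $f^{-1}(y)$ proves (2).

This half-annulus contains a piecewise geodesic loop that is not null-homotopic in $S$. Some simple cycle in that loop is then essential, so $U$ contains a polygon. As $U$ is open and connected, we can push thin fingers of the polygon along arcs in $U$ to any two given points. This proves (1).

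For (3), take a separating curve and a point on each side of it, and move these two points to the given ones by a diffeomorphism of $S$.
\end{proof}

\section{The Graph and Its Automorphisms}\label{s-graph}

\begin{definition}[Quasicircle graph \cite{BNV}]
The vertices of $\qcg(S)$ are the curves in $S$, and two vertices are adjacent when they are disjoint.
\end{definition}

Thus an automorphism $\Phi$ is a permutation of the curves such that $\Phi(c)$ meets $\Phi(d)$ exactly when $c$ meets $d$. In \S\S\ref{s-points}--\ref{ss-homeo} we prove:

\begin{proposition}\label{prop-homeo}
For each $\Phi\in\Aut\qcg(S)$ there is a unique homeomorphism $\varphi$ of $S$ with $\varphi(c)=\Phi(c)$ for all curves $c$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}, given Proposition \ref{prop-homeo} and Theorem \ref{thm-qc}]
The proposition provides $\varphi$. If $\varphi$ is $L$-quasiconformal, then by definition it takes $K$-quasicircles to $LK$-quasicircles, so $\Phi$ is coarsely order preserving. Conversely, $\varphi$ takes curves to curves, so it is quasiconformal by Theorem \ref{thm-qc}, with no further hypothesis on $\Phi$.
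\end{proof}

\section{Encoding Points by Touching Pairs}\label{s-points}

Fix $\Phi\in\Aut\qcg(S)$ and $x\in S$. Let $\calP_x$ be the set of polygons through $x$, which is nonempty by Lemma \ref{lem-supply}. This section proves:

\begin{proposition}\label{prop-common}
The curves $\Phi(c)$, for $c\in\calP_x$, have a common point.
\end{proposition}

\subsection{Regions}
Applying $\Phi$ to each curve of a multicurve $m$ gives a multicurve $\Phi(m)$.

\begin{lemma}\label{lem-regions}
There is a bijection $U\mapsto U^\Phi$ from the regions of $m$ to the regions of $\Phi(m)$ so that, for every curve $d$,
\[
d\subset U\iff\Phi(d)\subset U^\Phi
\qquad\text{and}\qquad
d\text{ meets }U\iff\Phi(d)\text{ meets }U^\Phi.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-supply}(1), each region is the union of the curves it contains, and two curves disjoint from $m$ lie in the same region exactly when some curve disjoint from $m$ meets both. The same holds for $\Phi(m)$. This gives the bijection and the first equivalence. The second follows because $d$ meets $U$ exactly when it meets a curve contained in $U$.
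\end{proof}

\subsection{Touching pairs}

\begin{definition}[Touching pair]
Two polygons $c,d\in\calP_x$ \textit{touch} if $c\cap d=\{x\}$ and they do not cross at $x$, that is, the two edges of $d$ at $x$ leave on the same side of $c$.
\end{definition}

This relation is symmetric, and $c$ touches its push-offs at $x$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem-touch}
If $c,d,e\in\calP_x$ and both $d$ and $e$ touch $c$, then $\Phi(c)\cap\Phi(d)=\Phi(c)\cap\Phi(e)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $\Phi(c)\cap\Phi(d)\subset\Phi(e)$.

Suppose first that $d$ and $e$ touch $c$ from the same side. On the other side, choose an open annulus $A$ bounded by $c$ and a disjoint polygon $c'$, so thin that
\[
\overline A\cap(d\cup e)=\{x\}.
\]
We apply Lemma \ref{lem-regions} to $m=c\cup c'$, of which $A$ is a region. A push-off of $c$ at $x$ into $A$ meets $A$ and $c$ but misses $c'$. Its image is a connected set that meets $A^\Phi$ and $\Phi(c)$ but misses $\Phi(c')$. Hence $\partial A^\Phi$ meets $\Phi(c)$.

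Let $y\in\Phi(c)\cap\Phi(d)$. By Lemma \ref{lem-supply}(2) and the surjectivity of $\Phi$, there is a curve $a$ with
\[
y\in\Phi(a)\subset A^\Phi\cup\{y\}.
\]
Then $a$ meets no region of $m$ other than $A$, so $a\subset\overline A$. Since $\Phi(a)$ meets $\Phi(d)$, the curve $a$ meets $d$, and it can only do so at $x$. Thus $a$ meets $e$, and so $\Phi(a)$ meets $\Phi(e)$. But $\Phi(e)$ misses $A^\Phi$, because $e$ misses $A$. Therefore $y\in\Phi(e)$.

If $d$ and $e$ touch $c$ from opposite sides, let $b$ be a small push-off of $c$ at $x$ to the side of $d$. Then $d$ and $b$ touch $c$ from the same side, while $c$ and $e$ touch $b$ from the same side. Using the first case twice gives $\Phi(c)\cap\Phi(d)\subset\Phi(c)\cap\Phi(b)\subset\Phi(e)$.
\end{proof}

\subsection{Connectivity of the touching graph}
Make $\calP_x$ a graph by joining polygons that touch.

\begin{lemma}\label{lem-connected}
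The graph $\calP_x$ is connected.
\end{lemma}

\begin{proof}
Let $c,d\in\calP_x$. After replacing $c$ by a generically perturbed push-off at $x$, we may assume that they are in general position: every common point other than $x$ is a transverse crossing in the interior of an edge of each. We induct on the finite number $|c\cap d|$.

Suppose that $c\cap d=\{x\}$. If $c$ and $d$ do not touch, then they cross once, and a regular neighborhood of $c\cup d$ is a one-holed torus. Its boundary is essential because $S$ has genus at least $2$, so we may take it to be a polygon. Push a thin finger of this boundary to $x$, within one of the four sectors that $c\cup d$ forms at $x$. The resulting polygon touches both $c$ and $d$.

Now suppose that $|c\cap d|>1$. Follow $d$ from $x$ until it next meets $c$, at a point $p\neq x$, and call this arc $\delta$. The two arcs of $c$ from $x$ to $p$ cannot both be homotopic to $\delta$ relative to their endpoints, since $c$ is essential. So one of them, $\alpha$, makes $\alpha\cup\delta$ a polygon. Of the four rays of $c\cup d$ at $p$, this polygon uses two adjacent ones, so the other two lie on one side of it. Let $b$ be a small push-off of $\alpha\cup\delta$ at $x$ to the opposite side.

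Then $b$ misses $c\cup d$ near $p$. Hence $b\cap c=\{x\}$, and $b$ is connected to $c$ by the base case. Apart from $x$, the polygon $b$ meets $d$ only in one transverse crossing near each crossing of $d$ with the interior of $\alpha$. So $|b\cap d|<|c\cap d|$, and $b$ is connected to $d$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-common}]
Label each edge $\{c,d\}$ of $\calP_x$ by the nonempty set $\Phi(c)\cap\Phi(d)$. Edges that share a vertex have the same label by Lemma \ref{lem-touch}, so all edges have the same label by Lemma \ref{lem-connected}. Every $c\in\calP_x$ lies on an edge, so this label is contained in every $\Phi(c)$.
\end{proof}

\section{From Points to a Quasiconformal Map}

\subsection{The homeomorphism}\label{ss-homeo}

\begin{proof}[Proof of Proposition \ref{prop-homeo}]
For each $x\in S$, use Proposition \ref{prop-common} to choose
\[
\varphi(x)\in\bigcap_{c\in\calP_x}\Phi(c),
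\]
and define $\psi:S\to S$ in the same way from $\Phi^{-1}$. Let $e$ be any curve. If $x\notin e$, then some $c\in\calP_x$ misses $e$ by Lemma \ref{lem-supply}(1). So $\Phi(c)$ misses $\Phi(e)$, and $\varphi(x)\notin\Phi(e)$. Combining this with the same statement for $\psi$, we get
\begin{equation}\label{eq-incidence}
\psi(\varphi(x))\in e\ \Longrightarrow\ \varphi(x)\in\Phi(e)\ \Longrightarrow\ x\in e.
\end{equation}
By parts (1) and (3) of Lemma \ref{lem-supply}, each point of $S$ is the intersection of the curves through it. Hence \eqref{eq-incidence} forces $\psi\circ\varphi=\mathrm{id}$, and by symmetry $\varphi\circ\psi=\mathrm{id}$. So $\varphi$ is a bijection and the implications in \eqref{eq-incidence} are equivalences, which means that $\varphi(e)=\Phi(e)$. Only one bijection has this property, again because points are intersections of curves.

It remains to prove continuity. Regions are unions of curves, so Lemma \ref{lem-regions} shows that $\varphi$ maps each region $U$ of a curve onto the open set $U^\Phi$. Suppose that $x_n\to x$ and $\varphi(x_n)\to\varphi(x')$ with $x'\ne x$. Choose a curve with distinct regions $U\ni x$ and $V\ni x'$. For large $n$ the point $\varphi(x_n)$ lies in both $U^\Phi$ and $V^\Phi$, which is impossible. As $S$ is compact, $\varphi$ is therefore continuous, and hence a homeomorphism.
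\end{proof}

\begin{remark}
Quasicircles entered this proof only through Lemmas \ref{lem-polygon} and \ref{lem-supply}. Their analogues hold for the family of all essential simple closed curves, each of which is the image of a geodesic under a homeomorphism of $S$. So the argument also reproves the main theorem of \cite{LMPVY}.
\end{remark}

\subsection{Proving quasiconformality}\label{ss-qc}
This subsection does not use the graph. We first show how to thread a segment through a sequence of small triples. We insert rescaled copies of one fixed hook into the segment, and then twist each copy into position.

\begin{lemma}\label{lem-thread}
Let $x_n\to0$ in $\bbC\setminus\{0\}$, and let $y_n\ne z_n$ satisfy $|y_n-x_n|=|z_n-x_n|=r_n$, where $r_n/|x_n|\to0$. Then there is a quasiconformal homeomorphism $f$ of $\bbC$, fixing $0$ and compactly supported in the unit disk $\bbD$, so that for infinitely many $n$ the preimages of $x_n,y_n,z_n$ are real and
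\[
0<f^{-1}(x_n)<f^{-1}(y_n)<f^{-1}(z_n).
\]
\end{lemma}

\begin{proof}
Write
\[
x_n=e^{i\theta_n}t_n,\qquad y_n=e^{i\theta_n}(t_n+r_nu_n),\qquad z_n=e^{i\theta_n}(t_n+r_nv_n),
\]
with $t_n>0$, $|\theta_n|\le\pi$ and $|u_n|=|v_n|=1$. Among three fixed disjoint open arcs of the unit circle, one misses both $u_n$ and $v_n$. So after passing to a subsequence, there is a single oriented closed arc $J$ of the circle on which $u_n$ precedes $v_n$ for all $n$. Any two smooth oriented arcs in a connected surface, here $\bbC\setminus\{0\}$, differ by a compactly supported diffeomorphism. We may thus fix a compactly supported diffeomorphism $h$ of $\bbC$ with $h(0)=0$ that maps $[1,2]$ onto $J$ respecting orientations. Then
\begin{equation}\label{eq-order}
1\le h^{-1}(u_n)<h^{-1}(v_n)\le2.
\end{equation}

Fix also a smooth real function $\chi$ that is compactly supported in $(1/2,2)$ and equals $1$ near $1$. Define
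\[
h_n(w)=t_n+r_n\,h\Big(\frac{w-t_n}{r_n}\Big),\qquad
\tau_n(w)=e^{i\theta_n\chi(|w|/t_n)}\,w,\qquad f_n=\tau_n\circ h_n.
\]
The map $h_n$ has the same maximal dilatation as $h$. In the coordinate $\log w$, the map $\tau_n$ is a shear of slope at most $2\pi\max|\chi'|$. So the $f_n$ are $K$-quasiconformal diffeomorphisms for a single $K$.

Since $r_n/t_n\to0$, for large $n$ the map $f_n$ is compactly supported in the annulus $A_n=\{t_n/2<|w|<2t_n\}$ and sends
\[
t_n\mapsto x_n,\qquad t_n+r_nh^{-1}(u_n)\mapsto y_n,\qquad t_n+r_nh^{-1}(v_n)\mapsto z_n.
\]
Pass to a subsequence of such $n$ for which the $A_n$ are disjoint and lie in $\{|w|<1/2\}$. Let $f$ equal $f_n$ on $A_n$ and the identity elsewhere. As $f$ preserves each $A_n$ and these shrink to $0$, it is a homeomorphism. It is $K$-quasiconformal away from $0$, hence quasiconformal by Theorem \ref{thm-classical}(2). The required order is \eqref{eq-order}.
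\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-qc}]
Suppose that a homeomorphism $\varphi$ maps curves to curves but is not quasiconformal. By compactness, some $p\in S$ has no neighborhood on which $\varphi$ is quasiconformal. Take a polygon $c$ through $p$. Rotating and rescaling the Poincar\'e disk coordinate centered at $p$, we identify a small neighborhood of $p$ with $\bbD$ so that $p=0$ and $[0,1)\subset c$. We may assume that $\varphi(\bbD)$ also lies in a conformal chart, and we work in these two coordinates.

By parts (1) and (2) of Theorem \ref{thm-classical}, $H_\varphi$ is unbounded on every punctured disk about $0$. Choose nonzero $x_n\to0$ with $H_\varphi(x_n)>n$. There are then points $y_n,z_n$ at a common distance $r_n<|x_n|/n$ from $x_n$ with
\begin{equation}\label{eq-bad}
|\varphi(y_n)-\varphi(x_n)|>n\,|\varphi(z_n)-\varphi(x_n)|.
\end{equation}
In particular $y_n\neq z_n$. Take $f$ from Lemma \ref{lem-thread} and extend it by the identity to a quasiconformal homeomorphism of $S$.

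Now $f(c)$ is a curve, and so $\varphi(f(c))$ is a curve through $\varphi(p)$. Let $I$ be a subarc of it about $\varphi(p)$ on which \eqref{eq-turning} holds. For small $\varepsilon$, the map $\varphi\circ f$ embeds $[0,\varepsilon]$ in $I$. Hence $\varphi(y_n)$ lies between $\varphi(x_n)$ and $\varphi(z_n)$ on $I$ for infinitely many $n$. For large such $n$, \eqref{eq-bad} contradicts \eqref{eq-turning}.
\end{proof}

\begin{remark}
The genus plays no role in this proof. It applies equally to a flat torus or the round sphere, with $c$ a simple closed geodesic through $p$. Compactness is what provides the point $p$; in the punctured counterexample of \cite[\S 3]{BNV}, the distortion escapes to the ends of the surface.
\end{remark}

\end{document}
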